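# Betti numbers of every component of the moduli space of Higgs bundles over a real curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird computed the mod 2 Poincaré polynomial of the whole real locus of the moduli space of Higgs bundles of coprime rank and degree, over a real curve with a real point. We compute the polynomial of each connected component, in every rank and for every real curve, including curves without real points. The formula also covers Higgs fields twisted by a real line bundle of degree greater than $2g-2$. In even rank $r$, the components differ by explicit multiples of a rank $r/2$ term in genus $2g-1$.

## 1. Introduction

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb R$. Its real locus consists of $n\ge0$ circles. A vector bundle $E$ on $X$ has a *type* $c(E)=(\deg E,w(E))$, where $w_i(E)\in\mathbb Z/2$ is the first Stiefel–Whitney number of $E$ on the $i$-th circle. Types form the group
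$$\Lambda=\{(d,w)\in\mathbb Z\times(\mathbb Z/2)^n:\ d\equiv\textstyle\sum_i w_i \bmod 2\}.$$

Let $L$ be a line bundle on $X$ with $L=K_X$ or $\deg L>2g-2$. Put $N=L\otimes K_X^{-1}$ and $p=\deg N\ge 0$. For coprime $r,d$, let $M_r^d$ be the moduli space of stable Higgs bundles $(E,\ E\to E\otimes L)$ of rank $r$ and degree $d$. Let $M_{r,d,w}\subset M_r^d(\mathbb R)$ be the locus of Higgs bundles defined over $\mathbb R$ and of type $(d,w)$.

These loci account for all real points. If $n>0$, they partition $M_r^d(\mathbb R)$. If $n=0$, there may also be a quaternionic locus. Tensoring with a quaternionic line bundle, which exists by [GH], identifies it with the locus of Higgs bundles defined over $\mathbb R$ in another degree coprime to $r$.

Write $P(Y)=\sum_i\dim H^i(Y;\mathbb Z/2)\,q^i$, and $P_c(Y)$ for the compactly supported version.

### Previous results

The following results concern $L=K_X$.

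* For $g\geq2$, Schaffhauser and Scognamiglio [SS1] proved that the loci above are exactly the connected components. Their sequel [SS2] continues the study of connected components.
* Baird [B1] computed the mod 2 Betti numbers in rank two.
* For $n\ge1$, Baird [B2, Theorem 1.1] computed the sum $\sum_wP_c(M_{r,d,w})$ in all ranks, by specializing the formula of Schiffmann, Fedorov–Soibelman–Soibelman and Mellit [S, FSS, M]. In odd rank the components are diffeomorphic, so the sum determines each term. In even rank their Betti numbers can differ.
* Baird and Wong [BW] computed E-polynomials of the associated complex character varieties. These are different invariants.

### New results

For a box $\square$ of a partition $\lambda$, let $a$ and $l$ denote its arm and leg lengths. For integers $g,n,p$, define
$$\mathcal H=\sum_\lambda T^{|\lambda|}\prod_{\square\in\lambda}(q^{l+1}z^a)^p\,
\frac{(q^{2l+1}+z^{2a+1})^{g+1-n}(q^l+z^{a+1})^n(q^{l+1}+z^a)^n}{(q^{2l}-z^{2a+2})(q^{2l+2}-z^{2a})},$$
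$$U_s^{g,n,p}(q)=\lim_{z\to1}(1-z)\,[T^s]\log\mathcal H,\qquad
B_r^{g,n,p}=2^{1-n}(q-1)\sum_{\substack{j\mid r\\ j\text{ odd}}}\frac{\mu(j)}{j^2}\,U^{g,n,p}_{r/j}(q^j).$$
Here $\log$ is the ordinary logarithm and $\mu$ is the Möbius function. We show in §6 that the limit exists. Put $\kappa(r)=(g-1)r^2+p\binom r2$. A bracket such as $[p=0]$ equals $1$ if the condition holds and $0$ otherwise.

**Theorem 1.** *Let $(d,w)\in\Lambda$ with $\gcd(r,d)=1$. Then*
$$P_c(M_{r,d,w})=q^{\kappa(r)+[p=0]}\Big(B_r^{g,n,p}+2^{n-3}\sum_{i=1}^n(-1)^{w_i+\frac r2w_i(L)}\,B_{r/2}^{\,2g-1,\,2n-2,\,2p}\Big),$$
*where the second term is omitted if $r$ is odd.*

To my knowledge, three parts of this are new: the individual components in even rank $r\ge4$, curves without real points in rank $r\geq 3$, and the twisted case. For $L=K_X$ and $n\geq1$, the sum over $w$ is the polynomial computed in [B2].

**Corollary 2.** *Let $L=K_X$ and $g\ge2$, and let $|w|$ be the number of nonzero $w_i$.*

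(a) *Let $r$ be even and $n\ge2$. Let $X'$ be any real curve of genus $2g-1$ with $2n-2$ circles. Then*
$$P(M_{r,d,w})=\frac{P(M_r^d(\mathbb R))}{2^{n-1}}+\frac{n-2|w|}{2^n}\,q^{(g-1)r^2/2}\,P\big(M^1_{r/2}(X')(\mathbb R)\big).$$
*In particular, two components have the same mod 2 Betti numbers if and only if they have the same $|w|$.*

(b) *Let $n=0$, let $g$ and $r$ be odd, and let $C$ be a component of $M_r^d(\mathbb R)$. Then $(1+q)P(C)$ is the rational Poincaré polynomial of the complex Higgs moduli space of rank $r$ and coprime degree in genus $(g+1)/2$.*

**Examples.** Take $L=K_X$ and $g=2$. For $n=3$ and $r=2$, the theorem gives $P=(1+q)^2(1+3q+7q^2+5q^3)$ when $|w|=1$, and $P=(1+q)^5$ when $|w|=3$. These match the rank two values recorded in [B2, §6]. For $n=0$ and $r=3$ it gives
$$P=(1+q)^2(1+q^2+3q^3+3q^4+6q^5+6q^6+6q^7+3q^8).$$

### Method and credit

The motivic formula used in [B2] does not record $w$. Moreover, when $n=0$ the real zeta function does not have the shape needed to specialize it. We therefore do the count directly, and the proof of Theorem 1 does not use the main theorems of [S, FSS, M].

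Several ideas come from those papers and related work. The reduction to nilpotent endomorphisms is due to Schiffmann and Mozgovoy–Schiffmann [S, MS]. The decomposition by slopes of direct summands is from [FSS]. Proposition 4 is a version of Siegel's formula and of Harder's theorem [H], whose motivic forms appear in [BD, FSS]. The idea that truncation contributes only a regular correction is Mellit's [M]. Here we deduce it from equidistribution and an elementary WKB-type lemma, without computing the truncation.

The series $\mathcal H$ is modelled on those in [HRV, LRV, MO]. The rank $r/2$ term is analogous to the endoscopic terms of Hausel and Thaddeus [HT].

## 2. Volumes and the zeta function

Let $\mathbb K=\mathbb C((q^{-1}))$. Give it the non-archimedean absolute value that is trivial on $\mathbb C$ and has $|q|=2$. We write $\operatorname{sl}$ for slope, $x_+=\max(x,0)$, and
$$\chi(E,F)=(1-g)\operatorname{rk}E\operatorname{rk}F+\operatorname{rk}E\deg F-\operatorname{rk}F\deg E.$$

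### Volumes

We use the virtual Poincaré polynomial $\beta\in\mathbb Z[q]$ of McCrory–Parusiński and Fichou [MP, F]. It is defined on the Boolean algebra generated by arc-symmetric semialgebraic sets. This class contains the preimages, under morphisms, of connected components of real projective varieties. The invariant $\beta$ is additive, multiplicative and invariant under isomorphisms. Its degree is the dimension, and it equals $P$ on compact nonsingular sets. In particular $\beta(\mathbb R)=q$.

All our stacks are over $\mathbb R$ and have affine stabilizers. A *weight* on a finite type stack $\mathcal Y$ is the pullback of a locally constant function $B(\mathbb R)\to\mathbb C$ along a morphism from $\mathcal Y$ to a projective scheme $B$.

By [K, §3.5], $\mathcal Y$ is stratified by quotients $[Y/GL_m]$ of varieties. On such a quotient put
$$\int\varphi=\sum_{v\in\mathbb C}v\,\frac{\beta(\{y\in Y(\mathbb R):\varphi(y)=v\})}{\beta(GL_m(\mathbb R))},$$
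and add over the strata. This is independent of the choices: compare two presentations with their fibre product, and use that $GL_m$-torsors are Zariski locally trivial. Write $\operatorname{vol}=\int1$. We need two properties.

**(V1)** The integral is additive and multiplicative, and $|\int_{\mathcal Y}\varphi|\le|q|^{\dim\mathcal Y}$.

**(V2)** Let $f:\mathcal Y'\to\mathcal Y$ be a morphism. Suppose that each reduced fibre over a field-valued point is the base change of some real stack of volume $v$. Then $\int f^*\varphi=v\int\varphi$.

To prove (V2), pull back to a presentation, spread out from generic points, and use Noetherian induction. For example, fibres $\mathbb A^i\times B\mathbb G_a^j$ with $i-j$ constant give $v=q^{i-j}$. By (V1), volumes extend to stacks with countably many strata whose dimensions tend to $-\infty$.

The real line bundles of type $c$ form a connected component $\operatorname{Pic}_c$ of the real Picard scheme, and this component is a $g$-dimensional torus [GH]. So the indicator function of a type is a weight, through the determinant. **Prescribing the type of a bundle in a stack will mean fixing its degree and inserting this weight.** For example, $\operatorname{Bun}_{\rho,c}$ is the stack of bundles of rank $\rho$ and type $c$.

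### Characters

We use the characters $\xi(d,w)=z^d\prod_i\epsilon_i^{w_i}$ of $\Lambda$, with $\epsilon_i=\pm1$. Every character of finite order has this form, with $z$ a root of unity. We identify a scalar $x$ with the character $x^{\deg}$. Put $\eta_i(d,w)=(-1)^{w_i}$.

Let $\Lambda_+$ be the set of types of degree at least $0$, and put $\Delta(\xi)=\sum_{e\in\Lambda_+}\xi(e)$. For $n=0$ this is $1/(1-z^2)$. For $n\ge1$ it is $2^{n-1}/(1-\epsilon_1z)$ if all the $\epsilon_i$ agree, and $0$ otherwise. Hence, for $\omega$ of finite order,
$$\Delta(\omega e^{-y})\in[\omega=1]\,\frac{2^{n-1}}y+\mathbb C[[y]].\tag{1}$$

### The zeta function

Let $Z_e$ be the Poincaré polynomial of the space of effective real divisors of type $e$. Baird [B1, §3], building on [KS], computed these polynomials; see also [B2, §3]. His result is that, for fixed $w$ with $k=|w|$,
$$\sum_dZ_{(d,w)}z^d=\frac{z^k(1+q)^k(1+qz^2)^{g+1-k}}{(1-z^2)(1-q^2z^2)}.\tag{2}$$
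This includes the case $n=0$. Summing over $w$ gives
$$Z(\xi):=\sum_eZ_e\,\xi(e)=\frac{(1+qz^2)^{g+1-n}\prod_i(1+\epsilon_iz)(1+q\epsilon_iz)}{(1-z^2)(1-q^2z^2)}.\tag{3}$$
Partial fractions in (2) show that, for $c\in\Lambda$ of large degree $d$,
$$Z_c=(1+q)^g\,\frac{q^{d+1-g}-1}{q-1}.\tag{4}$$
For such $d$, the symmetric power $X^{(d)}$ maps to the stack of line bundles with fibres $\mathbb A^{d+1-g}\setminus0$. By (V2) and translation, for every $c\in\Lambda$,
$$\operatorname{vol}\operatorname{Bun}_{1,c}=b_1:=\frac{(1+q)^g}{q-1}.$$

## 3. From Betti numbers to volumes

Fix $c=(d,w)\in\Lambda$ with $\gcd(r,d)=1$. Let $\mathcal M$ be the stack of stable Higgs bundles of rank $r$ and degree $d$. It is a $\mathbb G_m$-gerbe over $M=M_r^d$. Write $\mathcal M_c$ for this stack with the type prescribed.

**Proposition 3.** $P_c(M_{r,d,w})=(q-1)\operatorname{vol}\mathcal M_c$.

*Proof.* Tensoring with a line bundle of type $(2,0)$ preserves both sides, so we may assume that $d$ is large.

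*The gerbe.* For a line bundle $A$ on $X$, scalars act on $\det R\Gamma(E\otimes A)$ with exponent $d+r(1-g)+r\deg A$. These integers generate $\mathbb Z$ if $n>0$. If $n=0$, they generate a group containing $2\mathbb Z$, and $r$ is odd because $d$ is even.

In both cases there is a line bundle $\mathcal L$ on $\mathcal M$ on which scalars act with exponent $1-r$. The map $E\mapsto\det E\otimes\mathcal L$ is the identity on scalars, so it gives an isomorphism of gerbes
$$\mathcal M\cong M\times_{\operatorname{Pic}}\operatorname{Bun}_1.\tag{5}$$
In particular $M_{r,d,w}=\det^{-1}(\operatorname{Pic}_c)$, which is open and closed in $M(\mathbb R)$.

*The scaling action.* The variety $M$ is smooth and quasi-projective, and its Hitchin map is proper [N]. So the action of $\mathbb G_m$ that scales the Higgs field has a projective fixed locus, and all limits at $0$ exist. The Białynicki-Birula decomposition [BB] filters $M$ by affine space bundles, of ranks $a_F$, over the smooth fixed components $F$. The determinant is constant on their fibres.

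Put $F_c=F(\mathbb R)\cap M_{r,d,w}$. The long exact sequences and the Thom isomorphism give the coefficientwise inequality
$$P_c(M_{r,d,w})\le\sum_Fq^{a_F}P(F_c).\tag{6}$$

Duistermaat's argument [D] shows that equality holds. Let $Y_j\subset M_{r,d,w}$ be the set of points fixed by the $2^j$-th roots of unity. A primitive $2^{j+1}$-th root $\zeta$ acts on $Y_j$ as an involution, because $\overline{\zeta y}=\zeta^{-1}y=\zeta y$. Its fixed set is $Y_{j+1}$, and $Y_j=\bigsqcup F_c$ for large $j$. By Smith's inequality and Poincaré duality, the left side of (6) is at least the right side at $q=1$. So (6) is an equality.

*The volume.* Let $Y=M\times_{\operatorname{Pic}}X^{(d)}$ and $m=d+1-g$. By (5), $\operatorname{vol}Y_c=(q^m-1)\operatorname{vol}\mathcal M_c$.

Over $\operatorname{Pic}_c$, the real Abel–Jacobi map is an $\mathbb{RP}^{m-1}$-bundle. By (4), its Serre spectral sequence degenerates. So the Leray–Hirsch theorem applies to this bundle and to all its pullbacks. Each $F\times_{\operatorname{Pic}}X^{(d)}$ is smooth and projective, and therefore
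$$\operatorname{vol}Y_c=\frac{q^m-1}{q-1}\sum_Fq^{a_F}P(F_c).$$
Comparing the two expressions proves the proposition. ∎

## 4. Equidistribution of flags

Let $V$ be a bundle of rank $\rho$ and slope $\alpha$. Let its Harder–Narasimhan factors have ranks $r_j$ and slopes $\alpha_1>\alpha_2>\cdots$, and put $\iota(V)=\alpha_1-\alpha$. The stack of bundles has dimension $(g-1)\rho^2$, and the stratum of $V$ has codimension
$$\sum_{i<j}r_ir_j(\alpha_i-\alpha_j+g-1)\ \ge\ \iota(V)+\sum_jr_j(\alpha-\alpha_j)_+-\rho^2.\tag{7}$$
For the inequality, keep only the slope differences with $i=1$ and $\alpha_j<\alpha$. In particular $\operatorname{Bun}_{\rho,c}$ has a volume.

A semistable bundle $W$ satisfies $h^0(W)\le\operatorname{rk}W\cdot(\operatorname{sl}W+1)_+$. By Serre duality, every line bundle $A$ satisfies
$$h^1(A^{-1}\otimes V)\le\sum_jr_j(\deg A-\alpha_j+2g-1)_+.\tag{8}$$

Let $\mathcal F$ be the stack of flags $0=F_0\subset\dots\subset F_s$ whose quotients $Q_i=F_i/F_{i-1}$ are vector bundles of given ranks $a_i\geq1$ and types $c_i$. Extensions of $Q$ by $W$ form the stack $\operatorname{Ext}^1(Q,W)\times B\operatorname{Hom}(Q,W)$, so
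$$\operatorname{vol}\mathcal F=q^{-\sum_{i<j}\chi(Q_j,Q_i)}\prod_i\operatorname{vol}\operatorname{Bun}_{a_i,c_i}.\tag{9}$$

**Proposition 4.** (a) *For every $c\in\Lambda$,*
$$\operatorname{vol}\operatorname{Bun}_{\rho,c}=b_\rho:=q^{(g-1)(\rho^2-1)}\,b_1\prod_{i=2}^\rho Z(q^{-i}).$$
*In particular $|\operatorname{vol}\mathcal F|=|q|^{\dim\mathcal F}$. For a locally constructible $\mathcal C\subset\mathcal F$, put $\Pr(\mathcal C)=\operatorname{vol}\mathcal C/\operatorname{vol}\mathcal F$.*

(b) *Fix the ranks, and let $\pi:\mathcal F\to\mathcal F'$ forget $F_i$, where $0<i<s$. As the gap $\operatorname{sl}Q_{i+1}-\operatorname{sl}Q_i$ tends to $+\infty$,*
$$\Pr(\pi^{-1}\mathcal C)-\Pr(\mathcal C)\to0,$$
*uniformly in the types and in the locally constructible subset $\mathcal C\subset\mathcal F'$.*

*Proof.* First let $a_i=1$. Put $V=F_{i+1}/F_{i-1}$, of rank $\rho\ge2$ and slope $\alpha$. Put $v(c)=\chi(A,V)$ for a line bundle $A$ of type $c$. The gap tends to $\infty$ exactly when $\alpha-\deg c_i$ does. We claim that, uniformly,
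$$q^{-v(c_i)}\operatorname{vol}(\pi^{-1}\mathcal C)=\frac{b_1}{Z(q^{-\rho})}\operatorname{vol}\mathcal C+o\big(|q|^{\dim\mathcal F'}\big).\tag{10}$$

The fibre of $\pi$ has dimension at most $g-1+v(c_i)+\max_Ah^1(A^{-1}\otimes V)$, where $\deg A=\deg c_i$. Suppose that $\deg c_i\le\alpha$. By (7) and (8), the part of $\mathcal C$ where $\iota(V)>B$ contributes $O(|q|^{\dim\mathcal F'-B})$ to both volume terms of (10). The implied constant depends only on $g$ and $\rho$. So it suffices to prove (10) when $\iota(V)\le B$ on $\mathcal C$, with $B$ fixed.

Let $I(c)$ be the volume of the stack of points of $\mathcal C$ together with a line subbundle of $V$ of type $c$. Define $\tilde I(c)$ in the same way with line subsheaves. Saturation gives the finite sum $\tilde I(c)=\sum_eZ_eI(c+e)$. Write $1/Z(\xi)=\sum\tau_e\xi(e)$. Then
$$q^{-v(c)}I(c)=\sum_{e\in\Lambda_+}\tau_e\,q^{-\rho\deg e}\cdot q^{-v(c+e)}\tilde I(c+e).\tag{11}$$
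We have three estimates.

* Since $|Z_e|\le|q|^{\deg e}$, the same bound holds for $\tau_e$. Thus $|\tau_eq^{-\rho\deg e}|\le|q|^{-\deg e}$.
* We have $\tilde I(c)=0$ for $\deg c>\alpha+B$. For all other $c$, (8) bounds $h^1$. So $q^{-v(c)}\tilde I(c)=O_B(|q|^{\dim\mathcal F'})$ for every $c$.
* If $\alpha-\deg c$ is large, then $h^1=0$ by (8), and $\tilde I(c)=(q^{v(c)}-1)\,b_1\operatorname{vol}\mathcal C$.

We can therefore pass to the limit term by term in (11), which proves (10).

Now take $s=2$ and $\mathcal C=\mathcal F'=\operatorname{Bun}_{\rho,c}$. We have $\chi(A,V)+\chi(V/A,A)=(1-g)(2\rho-1)$. So (9), (10) and induction on $\rho$ give
$$\operatorname{vol}\operatorname{Bun}_{\rho,c}=q^{(g-1)(2\rho-1)}Z(q^{-\rho})\,b_{\rho-1}.$$
This proves (a). Dividing (10) by its special case $\mathcal C=\mathcal F'$ proves (b) for $a_i=1$.

For $a_i>1$ we use induction on $a_i$. Let $t$ be the gap. Insert a step $F_{i-1}\subset F^*\subset F_i$, where $F^*/F_{i-1}$ is a line bundle of a fixed type of degree $\operatorname{sl}Q_i-t/2+O(1)$. Then
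$$\operatorname{sl}Q_i-O(1)\le\operatorname{sl}(F_i/F^*)\le\operatorname{sl}Q_i+t/2+O(1).$$
Consider three operations: forgetting $F^*$ first, forgetting $F_i$ first, and forgetting $F^*$ after $F_i$. Each has gap at least $t/2-O(1)$, and its lower quotient has rank $1$ or $a_i-1$. So (b) holds for all three. Together with $\pi$ they form a commutative square, so (b) holds for $\pi$. ∎

Call a bundle *nonpositive* if all its subsheaves have degree at most $0$. This property passes to subsheaves and extensions. Nonpositive bundles of given rank and degree form a stack of finite type.

Let $S$ be a finite set of positive integers and let $e\in\Lambda^S$. Consider flags with one step of rank $m$ and type $-e_m$ for each $m\in S$. Define
$$\psi_S(e)=\Pr(\text{the largest bundle of the flag is nonpositive}),\qquad\psi_\emptyset=1.$$
This vanishes unless $e\in\Lambda_+^S$.

**Corollary 5.** *There are functions $\gamma_A:\Lambda_+^A\to\mathbb K$, tending to $0$ at infinity, such that $\gamma_\emptyset=1$ and*
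$$\psi_S(e)=\sum_{A\subset S}\gamma_A(e|_A)\qquad\text{for all }S\text{ and all }e\in\Lambda_+^S.$$

*Proof.* Take a sequence in $\Lambda_+^S$ such that $e_m$ is constant for $m\in S_0$ and $\deg e_m\to\infty$ for $m\notin S_0$. We show that $\psi_S(e)\to\psi_{S_0}(e|_{S_0})$, by induction on $|S\setminus S_0|$. It suffices to find a subsequence with this limit in every such sequence.

Write $S=\{m_1<\dots<m_s\}$. Let $\alpha_i=\operatorname{sl}Q_i$ and $\alpha_{s+1}=0$. Choose a maximal run $m_u,\dots,m_v$ outside $S_0$. Then $\alpha_u\to-\infty$, while $\alpha_{v+1}$ either is $0$ or tends to $+\infty$. So along a subsequence, $\alpha_{i+1}-\alpha_i\to\infty$ for some $i\in[u,v]$.

If $i<s$, then $\psi_S-\psi_{S\setminus m_i}\to0$ by Proposition 4(b). If $i=s$, then by (7) the locus where $Q_s$ fails to be nonpositive has codimension tending to $\infty$. Off this locus, $F_s$ is nonpositive exactly when $F_{s-1}$ is. Forgetting $F_s$ multiplies all volumes by the same constant, so again $\psi_S-\psi_{S\setminus m_i}\to0$. The induction hypothesis now applies.

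Put $\gamma_A(e)=\sum_{B\subset A}(-1)^{|A\setminus B|}\psi_B(e|_B)$. The stated identity is Möbius inversion. A sequence tending to infinity in $\Lambda_+^A$ has a subsequence of the kind above, with set of constant coordinates $A_0\neq A$. Along it, $\gamma_A$ tends to $\sum_B(-1)^{|A\setminus B|}\psi_{B\cap A_0}=0$. ∎

Put
$$\Gamma_A\big((\xi_m)_{m\in A}\big)=\sum_{e\in\Lambda_+^A}\gamma_A(e)\prod_{m\in A}\xi_m(e_m).$$
We will need no further information about these series.

## 5. Nilpotent endomorphisms

Let $\mathcal N_{r,c}$ be the stack of pairs $(E,\theta)$, where $E$ is nonpositive of rank $r$ and type $c$, and $\theta:E\to E\otimes N^{-1}$ is nilpotent. Define $\Omega$ and $\ell_r$ by
$$\Omega(\xi)=\sum_{r,c}q^{p\binom{r+1}2}\operatorname{vol}(\mathcal N_{r,c})\,T^r\xi(-c),\qquad\log\Omega(\xi)=\sum_{r\geq1}\sum_{e\in\Lambda_+}\ell_r(e)\,T^r\xi(e).$$

**Proposition 6.** *Fix $r$. If $c=(d,w)$, $\gcd(r,d)=1$ and $d\ll0$, then*
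$$\operatorname{vol}\mathcal M_c=q^{\kappa(r)+[p=0]}\,\ell_r(-c).$$

*Proof.* We work modulo $T^{r+1}$. To any class of Higgs bundles attach the series whose coefficient of $T^{r'}\xi(-c')$ is $q^{-\kappa(r')}$ times the volume in rank $r'$ and type $c'$. Let $H$ be the series of Higgs bundles whose underlying bundle is nonpositive.

For semistable Higgs bundles of rank at most $r$, the quantity $\iota(E)$ is bounded by a constant $C$ [N]. So those of slope less than $-C$ are nonpositive. Let $E'\subset E$ be the step of the Higgs Harder–Narasimhan filtration that collects the slopes at least $-C$. Then $E$ is nonpositive if and only if $E'$ is.

Extensions of a Higgs bundle $E_2$ by a Higgs bundle $E_1$ are governed by the complex
$$\mathcal Hom(E_2,E_1)\to\mathcal Hom(E_2,E_1\otimes L).$$
Its $\mathbb H^2$ is dual to the space of Higgs morphisms $E_1\to E_2\otimes N^{-1}$. This space vanishes when all Higgs Harder–Narasimhan slopes of $E_1$ exceed those of $E_2$. The stack of extensions then has volume $q^{r_1r_2\deg L}$, and
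$$r_1r_2\deg L=\kappa(r_1+r_2)-\kappa(r_1)-\kappa(r_2).$$
Hence $H=H'\prod_{\alpha<-C}H_\alpha$. Here $H_\alpha$ is the series of semistable Higgs bundles of slope $\alpha$, and $H'$ involves only slopes in $[-C,0]$. For $d<-Cr$ coprime to $r$, the coefficient of $T^r\xi(-c)$ in $\log H$ is therefore $q^{-\kappa(r)}\operatorname{vol}\mathcal M_c$.

By Riemann–Roch and Serre duality,
$$\dim\operatorname{Hom}(E,E\otimes L)-\dim\operatorname{Hom}(E,E\otimes N^{-1})=(g-1+p)(\operatorname{rk}E)^2.$$
So $H$ is given by the same formula as $\Omega$, without the nilpotency condition. If $p>0$, every $\theta$ is nilpotent, because the coefficients of its characteristic polynomial are sections of negative line bundles. This finishes the proof for $p>0$.

Now let $p=0$, so that $N$ is trivial. Call a bundle *isoclinic* if all its geometric indecomposable summands have the same slope. This is a constructible condition on nonpositive bundles, since its complement is a finite union of images of direct sum maps.

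Geometrically, every $E$ is a sum $\bigoplus E_\alpha$ of isoclinic bundles of distinct slopes. By the Krull–Schmidt theorem, these decompositions form a homogeneous space under the unipotent group $1+\operatorname{rad}\operatorname{End}E$. Over any field of characteristic zero, they therefore form an affine space. Its dimension is $u=\sum_{\alpha\ne\alpha'}\dim\operatorname{Hom}(E_\alpha,E_{\alpha'})$.

Consider the stack of triples $(E,\theta,\text{decomposition})$, stratified by $u$. Forgetting the decomposition has fibres $\mathbb A^u$. Forgetting the off-diagonal blocks of $\theta$ also has fibres $\mathbb A^u$. These blocks lie in the radical, so they do not affect nilpotency. By (V2), both $H$ and $\Omega$ are the products, over all slopes, of their isoclinic parts.

In coprime rank and degree, the coefficients of $\log H$ and $\log\Omega$ thus count pairs with $E$ isoclinic. Such an $E$ is geometrically indecomposable, so each endomorphism is uniquely a scalar plus a nilpotent. The coefficient of $\log H$ is therefore $q$ times that of $\log \Omega$. ∎

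For $l\geq0$, put
$$\phi_l(\xi)=q^{(g-1)(2l+1)+p(l+1)}\,\xi(c(N))\,Z(q^{-1-l}\xi).$$
For a partition $\lambda$, let $u_m$ be the number of columns of height $m$, and let $S=\{m:u_m>0\}$.

**Proposition 7.** *We have $\Omega=\sum_\lambda T^{|\lambda|}\Omega_\lambda$, where*
$$\Omega_\lambda=(q^pb_1)^{|S|}\prod_{\substack{\square\in\lambda\\(a,l)\ne(0,0)}}\phi_l(\xi^a)\ \sum_{A\subset S}\Gamma_A\big((\xi^{u_m})_{m\in A}\big)\prod_{m\in S\setminus A}\Delta(\xi^{u_m}).\tag{12}$$

*Proof.* Put $E_k=\ker\theta^k$ and $G_k=(E_k/E_{k-1})\otimes N^{k-1}$. Then $\theta$ gives a chain of injections of vector bundles $G_1\supset G_2\supset\cdots$. Thus $E$ is nonpositive if and only if $G_1$ is. Let $\lambda$ have column heights $m_k=\operatorname{rk}G_k$. We stratify by $\lambda$ and by the degrees of the $G_k$.

*Step 1: the pairs with a given chain.* We show that they form a stack of volume
$$q^{-\sum_k\chi(G_{k+1},G_k)-p\sum_{i<j}m_im_j}.\tag{13}$$
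The pair $(E,\theta)$ is an extension of $(E/E_1,\theta')$ by $(E_1,0)$. Such extensions are governed by the complex
$$\mathcal Hom(E/E_1,E_1)\to\mathcal Hom(E/E_1,E_1\otimes N^{-1}),$$
whose differential is composition with $\theta'$. It has the subcomplex
$$C'=\big[\mathcal Hom(E/E_1,E_1)\to\mathcal Hom(E/E_2,E_1\otimes N^{-1})\big],$$
with quotient $\mathcal Hom(G_2,G_1)$ in degree one. On $\mathbb H^1$, the quotient map sends an extension to its induced map $G_2\to G_1$.

The differential of $C'$ is generically surjective, so $\mathbb H^2(C')=0$. The extensions inducing a given injection therefore form an affine space under $\mathbb H^1(C')$, with automorphism group $\mathbb H^0(C')$. Finally,
$$-\chi(C')=-\chi(G_2,G_1)-pm_1\sum_{j\ge2}m_j.$$
Induction on the length of the chain, using (V2) at each stage, gives (13).

*Step 2: chains of subbundles.* Suppose that each $G_k$ is a subbundle $V_k$ of $G_1$, and let the step of rank $m$ have type $-e_m$. Put $\rho_k=m_k-m_{k+1}$ and $b_0=1$. These chains have volume
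$$\psi_S(e)\,q^{-\sum_k\chi(V_k/V_{k+1},V_{k+1})}\prod_kb_{\rho_k}.$$
We have $\chi(V_{k+1},V_k)+\chi(V_k/V_{k+1},V_{k+1})=(1-g)(m_k^2-\rho_k^2)$. Multiplying by (13) and by $q^{p\binom{|\lambda|+1}2}\xi(-c(E))$ therefore gives
$$\psi_S(e)\prod_{m\in S}\xi(e_m)^{u_m}\ \prod_kq^{(g-1)(m_k^2-\rho_k^2)+p\binom{m_k+1}2}\,\xi(c(N))^{(k-1)m_k}\,b_{\rho_k}.$$
Now use
$$\sum_k m_k^2=\sum_\square(2l+1),\qquad\sum_k\binom{m_k+1}2=\sum_\square(l+1),\qquad\sum_k(k-1)m_k=\sum_\square a.$$
The boxes of column $k$ with $a=0$ have legs $0,\dots,\rho_k-1$. Apply Proposition 4(a), and sum over $e$ using Corollary 5. The result is (12) without the factors $Z(q^{-1-l}\xi^a)$ for boxes with $a>0$.

*Step 3: general chains.* Fix the saturations $V_k$ of the $G_k$ in $G_1$. After pulling back to a presentation and stratifying, we can refine $(V_k)$ to a full flag of subbundles of $G_1$. Number its graded lines starting from the smallest subbundle.

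For $j=2,3,\dots$ we choose the full-rank subsheaf $G_j\subset G_{j-1}\cap V_j$. On the $i$-th graded line, for $1\le i\le m_j$, this inclusion vanishes on an effective divisor $D_{j,i}$. Given the divisors, build $G_j$ one graded line at a time. The $i$-th choice is a torsor under the homomorphisms from a line bundle to a torsion sheaf of length $\sum_{i'<i}\deg D_{j,i'}$. So the choices form an iterated affine fibration of dimension $\sum_i(m_j-i)\deg D_{j,i}$.

Let $\lambda_i$ be the length of row $i$. The divisor $D_{j,i}$ lowers the type of $G_k$ by $c(D_{j,i})$ exactly for $j\le k\le\lambda_i$. Lowering $\deg G_k$ by one multiplies (13) by $q^{m_{k+1}-m_{k-1}}$. So the exponent of $q$ per unit of degree of $D_{j,i}$ is
$$m_j-i+\sum_{k=j}^{\lambda_i}(m_{k+1}-m_{k-1})=-1-(m_{j-1}-i^*),\qquad i^*=m_{\lambda_i+1}+m_{\lambda_i}+1-i.$$
The map $i\mapsto i^*$ reverses each block of rows of equal length. Send $(j,i)$ to the box in row $i^*$ and column $j-1$. This is a bijection onto the boxes with $a>0$, and that box has $a=\lambda_i-j+1$ and $l=m_{j-1}-i^*$. Summing over $D_{j,i}$ gives exactly the missing factor $Z(q^{-1-l}\xi^a)$. ∎

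## 6. Asymptotics of sums over partitions

Fix $r$. Call a function $\mathbb N^r\to\mathbb K[[\hbar]]$ *slow* if it has the form $\nu\mapsto G(\hbar,\hbar\nu)$ with $G\in\mathbb K[[\hbar,x_1,\dots,x_r]]$.

Let $\Phi=(\Phi_0,\dots,\Phi_{r-1})$ be units of $\mathbb K[[y]]$. Define
$$W(x)=\sum_{1\le i\le m\le r}\int_{x_i+\dots+x_{m-1}}^{x_i+\dots+x_m}\log\frac{\Phi_{m-i}(y)}{\Phi_{m-i}(0)}\,dy.$$
This series has no terms of degree less than two. For a slow function $G$, define
$$\Theta(\nu)=e^{W(\hbar\nu)/\hbar}\prod_m\big(\Phi_0(0)\cdots\Phi_{m-1}(0)\big)^{\nu_m},\qquad
F_G(t)=\sum_{\nu\in\mathbb N^r}\frac{\Theta(\nu)\,G(\nu)}{\prod_m\hbar^{\nu_m}\nu_m!}\,t^{\sum m\nu_m}.$$

**Lemma 8.** *Both $\hbar\log F_1$ and $F_G/F_1$ lie in $\mathbb K[[\hbar,t]]$.*

*Proof.* Use independent variables $t_m$ in place of $\Phi_0(0)\cdots\Phi_{m-1}(0)t^m$, and put $D_m=\hbar t_m\partial_{t_m}$. Then $F_G=G(\hbar,D)F_1$. Call a series *regular* if it has no negative powers of $\hbar$.

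Suppose that a series $F$ has constant term $1$ and that $\hbar\log F$ is regular. Then
$$F^{-1}D_m(Ff)=D_mf+f\,t_m\partial_{t_m}(\hbar\log F)$$
is regular whenever $f$ is. Hence $F^{-1}G(\hbar,D)F$ is regular for every polynomial $G$. By $\hbar$-adic continuity of each coefficient, the same holds for every power series $G$. So the second assertion follows from the first.

For the first, put
$$F^{(s)}=e^{sW(D)/\hbar}\,e^{\sum t_m/\hbar}\in\mathbb K[s]((\hbar))[[t_1,\dots,t_r]].$$
Then $\hbar\log F^{(0)}=\sum t_m$, and
$$\partial_s(\hbar\log F^{(s)})=(F^{(s)})^{-1}W(D)F^{(s)}.$$
Suppose that $\hbar\log F^{(s)}$ is regular modulo $s^j$. The previous paragraph, applied over $\mathbb K[s]/s^j$, shows that the right side is regular modulo $s^j$. So $\hbar\log F^{(s)}$ is regular modulo $s^{j+1}$. By induction it is regular, and we set $s=1$. ∎

For $s\le r$, let $\mathcal S_s(\Phi)$ be the coefficient of $\hbar^0t^s$ in $\hbar\log F_1$. Replacing $\Phi_l(y)$ by $\varepsilon j^{-[l=0]}\Phi_l(jy)$ replaces $(\hbar,t)$ by $(j\hbar,\varepsilon t)$ in $F_1$. Hence
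$$\mathcal S_s\big((\varepsilon j^{-[l=0]}\Phi_l(jy))_l\big)=\frac{\varepsilon^s}{j}\,\mathcal S_s(\Phi).\tag{14}$$

**Lemma 9.** *Let $k\geq1$ and $\hbar=kh$. For $0\le l<r$ and $j\in\mathbb Z/k$, let $f_{l,j}$ be a unit of $\mathbb K[[h,y]]$. Put $\Phi_l(y)=\prod_jf_{l,j}(0,y)$. Fix $\varrho\in\{0,\dots,k-1\}^r$, and let $\lambda$ have $u_m=k\nu_m+\varrho_m$ columns of height $m$, for $1\le m\le r$. Then*
$$\prod_{\square\in\lambda}f_{l,a}(h,ha)=\Theta(\nu)\cdot(\text{a slow function of }\nu).$$

*Proof.* By the formula for sums of powers,
$$\sum_{t=0}^{\alpha-1}(\hbar t)^i-\frac{(\hbar\alpha)^{i+1}}{\hbar(i+1)}$$
is a polynomial in $\hbar$ and $\hbar\alpha$. It is homogeneous of degree $i$ and divisible by $\hbar\alpha$.

Put $\Pi_l(A)=\prod_{0\le a<A}f_{l,a}(h,ha)$, and apply this observation to the series $\log(f_{l,j}/f_{l,j}(0,0))$. For each fixed $b\ge0$ we obtain
$$\Pi_l(k\alpha+b)=\Phi_l(0)^\alpha\exp\Big(\frac1\hbar\int_0^{\hbar\alpha}\log\frac{\Phi_l(y)}{\Phi_l(0)}\,dy\Big)\,V_{l,b}(\hbar,\hbar\alpha),$$
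where $V_{l,b}$ is a unit of $\mathbb K[[\hbar,x]]$.

The boxes in row $i$ and in columns of height $m$ have leg $m-i$. Their arms run through $u_i+\dots+u_{m-1}\le a<u_i+\dots+u_m$. So the product over all boxes equals
$$\prod_{i\le m}\frac{\Pi_{m-i}(u_i+\dots+u_m)}{\Pi_{m-i}(u_i+\dots+u_{m-1})},$$
which has the stated form. ∎

We first apply these lemmas to $\mathcal H$, with $k=1$ and $z=e^{-h}$. The factor of a box has the form $f_l(h,ha)/(h(a+1))^{[l=0]}$, where $f_l$ is a unit. The denominators multiply to $\prod_m h^{u_m}u_m!$. So, modulo $T^{r+1}$, the series $\mathcal H$ has the form $F_G(T)$. By Lemma 8, the limit defining $U_s$ exists, and
$$U_s^{g,n,p}(q)=\mathcal S_s\Big(\big(y^{[l=0]}\phi_l^{g,n,p}(q;e^{-y})\big)_l\Big),\tag{15}$$
where
$$\phi_l^{g,n,p}(q;x)=(q^{l+1}x)^p\,\frac{(q^{2l+1}+x^2)^{g+1-n}(q^l+x)^n(q^{l+1}+x)^n}{(q^{2l}-x^2)(q^{2l+2}-x^2)}.$$

By (3), $\phi_l(x)=\phi_l^{g,n,p}(q;x)$ for a scalar character $x$. Direct multiplication gives two further identities:
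$$\prod_{\zeta^j=1}\phi_l^{g,n,p}(q;\zeta x)=\phi_l^{g,n,p}(q^j;x^j)\qquad(j\text{ odd}),\tag{16}$$
$$\phi_l(x)\,\phi_l(x\eta_i)=(-1)^{w_i(L)}\,\phi_l^{2g-1,\,2n-2,\,2p}(q;x).\tag{17}$$
In (17) we used $w(N)=w(L)$, which holds because circles are orientable.

## 7. Proofs of the main results

### Step 1: where poles can occur

Let $\mathbb T\subset\mathbb K[[z]]$ be the ring of series whose coefficients tend to $0$. Fix the signs $\epsilon_i$. By (3), (12) and Corollary 5, each $\Omega_\lambda$ lies in
$$\mathbb T'=\mathbb T\big[(1-z^j)^{-1}:j\ge1\big].$$
Hence so does $[T^r]\log\Omega$.

For a root of unity $\zeta$, the substitution $z=\zeta e^{-h}$ defines a homomorphism $\mathbb T'\to\mathbb K((h))$. If $f\in\mathbb T$ vanishes at $\zeta$, then $f/(1-z/\zeta)\in\mathbb T$. So an element of $\mathbb T'$ with no pole at any root of unity lies in $\mathbb T$.

### Step 2: the pole at a character of finite order

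Let $\omega$ have order $k$, and put $\xi=\omega e^{-h}$. Formula (3) gives the following facts about a character $\omega'$ of finite order.

* For $l\ge1$, the series $\phi_l(\omega'e^{-y})$ is a unit of $\mathbb K[[y]]$.
* The series $y\phi_0(e^{-y})$ is a unit, with constant term $2^{n-1}q^pb_1$.
* For $\omega'\ne1$, the series $\phi_0(\omega'e^{-y})$ lies in $\mathbb K[[y]]$. It is a unit unless $\omega'=\prod_{i\in I}\eta_i$ with $|I|\ge2$.

Call $\omega$ *bad* if $k$ is even and $\omega^{k/2}$ has this last form, and *good* otherwise.

In (12), poles can come only from the factors
$$\Delta(\xi^{u_m})\quad\text{and}\quad\phi_0(\xi^a),\ 1\le a<u_m,\qquad\text{for }m\in S.$$
For a given $m$, there is at most one simple pole for each positive multiple $jk\le u_m$. If $\omega$ is bad, that pole is cancelled by the zero at $a=jk-k/2$. So $\log\Omega$ has no pole at a bad character.

Now let $\omega$ be good. Put $f_{l,j}(y)=\phi_l(\omega^je^{-y})$ for $j\in\mathbb Z/k$, except that $f_{0,0}(y)=y\phi_0(e^{-y})$. These are all units. Write $\hbar=kh$ and $u_m=k\nu_m+\varrho_m$ with $0\le\varrho_m<k$. Put
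$$\delta_m=\begin{cases}2^{1-n}\hbar\nu_m&\text{if }\varrho_m=0,\\ 2^{1-n}&\text{if }\varrho_m>0.\end{cases}$$
For $m\in S$ we then have
$$q^pb_1\prod_{a=1}^{u_m-1}\phi_0(\xi^a)=\frac{\delta_m}{\hbar^{\nu_m}\nu_m!}\prod_{a=0}^{u_m-1}f_{0,a}(ha).$$
For partitions with columns of height at most $r$, formula (12) becomes
$$\Omega_\lambda=\frac{\prod_\square f_{l,a}(ha)}{\prod_m\hbar^{\nu_m}\nu_m!}\sum_{A\subset\{1,\dots,r\}}\Gamma_A\big((\xi^{u_m})_{m\in A}\big)\prod_{m\in A}\delta_m\prod_{m\notin A}\delta_m\Delta(\xi^{u_m}).\tag{18}$$
When $\varrho_m=0$, we read $\delta_m\Delta(\xi^{u_m})$ as the power series $2^{1-n}x\Delta(e^{-x})$ evaluated at $x=\hbar\nu_m$. By (1), this series has constant term $1$. So an index with $u_m=0$ contributes $1$ if $m\notin A$ and $0$ if $m\in A$, as (12) requires.

We have $\xi^{u_m}=\omega^{\varrho_m}e^{-\hbar\nu_m-h\varrho_m}$. For fixed $\varrho$, the factors $\delta_m\Delta(\xi^{u_m})$ are therefore slow, by (1). The factors $\Gamma_A$ are slow too: since $\gamma_A\to0$, the sums defining their Taylor coefficients converge in $\mathbb K$. So the whole sum over $A$ in (18) is slow.

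Lemma 9 now gives slow functions $G_\varrho$ such that, modulo $T^{r+1}$,
$$\Omega(\omega e^{-h})=\sum_\varrho T^{\sum m\varrho_m}F_{G_\varrho}(T^k),$$
where the series $F_G$ are formed from
$$\Phi^\omega_l(y)=y^{[l=0]}\prod_{j=0}^{k-1}\phi_l(\omega^je^{-y}).$$
By Lemma 8, the quotient $\Omega/F_1(T^k)$ has coefficients in $\mathbb K[[h]]$, and its constant term in $T$ is $1$. Therefore
$$[T^r]\log\Omega(\omega e^{-h})\in\frac{R_\omega}h+\mathbb K[[h]],\qquad
R_\omega=\begin{cases}\frac1k\mathcal S_{r/k}(\Phi^\omega)&\text{if }\omega\text{ is good and }k\mid r,\\0&\text{otherwise.}\end{cases}\tag{19}$$

### Step 3: extracting the coefficient

By (1) and (19), the series
$$[T^r]\log\Omega(\xi)-2^{1-n}\sum_{\omega^r=1}R_\omega\,\Delta(\omega^{-1}\xi)$$
has no pole at any character of finite order. By Step 1 it lies in $\mathbb T$ for every choice of signs. Fourier inversion in the signs gives
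$$\ell_r(e)-2^{1-n}\sum_{\omega^r=1}R_\omega\,\omega(e)^{-1}\to0\qquad\text{as }\deg e\to\infty.$$

Take $e=-(d-2rt,w)$ with $t\to\infty$. Then $\omega(e)^{-1}=\omega(d,w)$ whenever $\omega^r=1$. Also, tensoring with a line bundle gives $M_{r,d-2rt,w}\cong M_{r,d,w}$. Propositions 3 and 6 now yield
$$P_c(M_{r,d,w})=q^{\kappa(r)+[p=0]}\;2^{1-n}(q-1)\sum_{\omega^r=1}\omega(d,w)\,R_\omega.\tag{20}$$

### Step 4: summing over characters

If $j\mid r$, then $d$ is coprime to $j$. So the sum of $\zeta^d$ over the primitive $j$-th roots of unity is $\mu(j)$. The kernel of $\deg:\Lambda\to\mathbb Z$ is killed by $2$. There are three cases.

*Odd order $j$.* These characters are the scalar characters given by the primitive $j$-th roots of unity, and all are good. By (14)–(16),
$$R_\omega=j^{-2}\,U^{g,n,p}_{r/j}(q^j).$$
Their total contribution to (20) is $q^{\kappa(r)+[p=0]}B_r^{g,n,p}$. This proves the theorem for odd $r$, and in particular for $n=0$. From now on assume that $r$ is even, so that $n\geq1$.

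*Order $2j$ with $j$ odd.* The good characters are the products $\eta_i\zeta$, with $1\le i\le n$ and $\zeta$ a primitive $j$-th root of unity. By (14)–(17),
$$R_\omega=\frac{(-1)^{\frac r2w_i(L)}}{2j^2}\,U_{r/2j}^{2g-1,\,2n-2,\,2p}(q^j).$$
Since $2^{1-n}\cdot\frac12\cdot2^{(2n-2)-1}=2^{n-3}$, their total contribution is the second term of Theorem 1.

*Order $k$ divisible by $4$.* If $\omega$ is good, then $\omega^{k/2}$ is some $\eta_i$. It is also a square, so it is trivial on $\ker(\deg)$. This forces $n=1$, and then $\Lambda\cong\mathbb Z$. All characters of order $k$ generate the same group, so they have the same $R_\omega$. Their total contribution is a multiple of $\mu(k)=0$.

This proves Theorem 1. ∎

### Proof of Corollary 2

(a) For $n\ge2$, each $w_i$ takes both values equally often among the types of degree $d$. Summing Theorem 1 over $w$ therefore gives
$$P_c(M_r^d(\mathbb R))=2^{n-1}q^{(g-1)r^2+1}B_r^{g,n,0}.$$
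A curve $X'$ exists because $2n-2\le2g$, by Harnack's inequality. The same argument applied to $X'$ gives
$$P_c\big(M^1_{r/2}(X')(\mathbb R)\big)=2^{2n-3}q^{(g-1)r^2/2+1}B_{r/2}^{2g-1,\,2n-2,\,0}.$$
Substituting both into Theorem 1 gives the stated identity with $P_c$ in place of $P$. The two real loci are manifolds of dimensions $2(g-1)r^2+2$ and $(g-1)r^2+2$, so Poincaré duality gives the same identity for $P$. The last polynomial is nonzero, since that real locus is nonempty [SS1].

(b) Let $g'=(g+1)/2$. Take Mellit's series in genus $g'$, as written in [B2, §1], and substitute $(q,z,\alpha_i)\mapsto(q^2,z^2,-qz)$. The result is $\mathcal H$ with $n=p=0$.

Since $r$ is odd, only odd Adams operations enter the coefficient of $T^r$ in the plethystic logarithm. These commute with the substitution. So Schiffmann's polynomial satisfies
$$A_{g',r}(q^2,-q,\dots,-q)=(q+1)B_r^{g,0,0}.$$
By [S, M], the compactly supported rational Poincaré polynomial of the complex moduli space is $q^{2(g'-1)r^2+2}$ times this value. By Theorem 1, it therefore equals $q(q+1)P_c(C)$. The complex moduli space has real dimension $\dim C+2$, so Poincaré duality gives the claim. ∎
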